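\documentclass[10pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\En}{\mathcal E}
\DeclareMathOperator{\re}{Re}
\newenvironment{pf}[1]
 {\par\smallskip\noindent\textit{Proof of the #1:}\par\noindent\ignorespaces}
 {\hfill$\square$\par\medskip}

\title{\textsc{A short proof of the recurrence criterion\\ in a stratified medium}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of Br\'emont's recurrence criterion for a Markov chain in $\Z^{d+1}$ whose transitions depend only on the last coordinate. The two estimates behind the criterion are obtained together, by summing one difference equation against three test functions. We include a direct proof of the strong Chung--Fuchs criterion.
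\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{\textit{AMS 2020 subject classifications: 60J10, 60G50.}}
\footnotetext{\textit{Key words and phrases: Markov chain, stratified medium, recurrence, energy identity.}}}

\section{Introduction}

This article is concerned with the recurrence of a Markov chain $S_n=(S_n^1,S_n^2)\in\Z^d\times\Z$, $d\geq1$, started at $0$, whose transition law at a point depends only on the second, or vertical, coordinate. Such chains originate in the work of Matheron and de Marsily \cite{mm} on transport in layered porous media. A planar lattice version was studied by Campanino and Petritis \cite{cp}.

\medskip
The model is that of Br\'emont \cite{b2}. Each level $n\in\Z$ carries three numbers $p_n,q_n,r_n$ with sum $1$ and a probability measure $\mu_n$ on $\Z^d$. From $(m,n)$, the chain jumps to $(m,n+1)$ with probability $p_n$, to $(m,n-1)$ with probability $q_n$ and to $(m+k,n)$ with probability $r_n\mu_n(k)$. Write $\|x\|$ for the Euclidean norm and $x.y$ for the scalar product. There is a $\delta>0$ such that, at every level $n$:

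\smallskip
1) $p_n,q_n,r_n\geq\delta$,

\smallskip
2) $\sum_{k}\|k\|^{\max(d,3)}\mu_n(k)\leq1/\delta$,

\smallskip
3) $\sum_{k}(k.x)^2\mu_n(k)\geq\delta\|x\|^2$, for all $x\in\R^d$.

\medskip
Br\'emont characterized recurrence first for $d=1$ and $p_n=q_n$ in \cite{b1}, and then in general in \cite{b2}. He later applied the criterion to independent and to quasi-periodic environments \cite{b3,b4}. The proof in \cite{b2}, the only one we know, observes the walk on the hyperplane $\Z^d\times\{0\}$, as in \cite{cp}. This gives an i.i.d.\ random walk, whose step has a characteristic function $\chi$, and the difficulty is to find the orders of $\re(1-\chi)$ and $|1-\chi|$ near $0$. For this, excursions are coded by Galton--Watson trees and $\chi$ is expressed through two continued fractions. Quadratic expressions in their convergents are computed exactly, to all orders, the two fractions are glued together, and a dominated variation property is established.

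\medskip
We keep from \cite{b2} the passage to the hyperplane and the two quantities to be estimated, and replace the rest by three summations by parts. These are classical devices of Sturm--Liouville theory: Green's formula, a cut-off argument and the Riccati substitution. Indeed $1-\chi$ is a discrete analogue of a Weyl function. For diffusions in a half-plane, this point of view is developed by Kwa\'snicki \cite{k1,k2}. Related two-sided bounds on Weyl functions of canonical systems are due to Langer, Pruckner and Woracek \cite{lpw} and to Reiffenstein \cite{r}. No result of these papers, or of \cite{b2}, is assumed below.

\section{Statement of the result}

\subsection{Notations and result}

The following objects are taken from \cite{b2}. Let $\N=\{0,1,\dots\}$.

\begin{defi}\leavevmode
\begin{itemize}
\item For $n\in\Z$, put $m_n=\sum_kk\mu_n(k)$ and $a_n=q_n/p_n$. Define $(\rho_n)_{n\in\Z}$ by $\rho_0=1$ and $\rho_n=a_n\rho_{n-1}$.

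\item For $n\geq0$, put:
$$v_+(n)=\sum_{k=0}^n\rho_k,\quad v_-(n)=a_0\sum_{k=-n-1}^{-1}\rho_k,\quad
w_+(n)=\sum_{k=0}^n\frac1{\rho_k},\quad w_-(n)=\frac1{a_0}\sum_{k=-n-1}^{-1}\frac1{\rho_k}.$$

\item The inverse of a non-decreasing $\Phi:\N\to[0,+\infty]$ is $\Phi^{-1}(x)=\sup\{n\in\N~|~\Phi(n)\leq x\}$, where $\sup\emptyset=0$.
\end{itemize}
\end{defi}

\begin{defi}
Let $u$ belong to the half sphere $S_+^{d-1}=\{x\in\R^d~|~\|x\|=1,~x_1\geq0\}$.
\begin{itemize}
\item For $j\in\Z$ and integers $k\leq l$, put:
$$\beta_j=\frac{r_j}{p_j\rho_j}\,m_j.u\qquad\mbox{and}\qquad T_k^l(u)=\rho_{k-1}\rho_l(\beta_k+\cdots+\beta_l)^2.$$

\item For $n\geq0$, with $M=v_-^{-1}(n)$ and $N=v_+^{-1}(n)$, define $0\leq\psi(n)\leq\varphi_{u,+}(n)\leq\varphi_u(n)$ by $\psi^2(n)=n(w_+(N)+w_-(M))$ and:
$$\varphi_u^2(n)=\psi^2(n)+\sum_{-M\leq k\leq l\leq N}T_k^l(u),\qquad
\varphi_{u,+}^2(n)=\psi^2(n)+\sum_{\substack{-M\leq k\leq l\leq N\\ kl>0}}T_k^l(u).$$
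All three quantities equal $+\infty$ when $M$ or $N$ does.
\end{itemize}
\end{defi}

\noindent
The square on $\varphi_{u,+}$ is omitted by misprint in the definition in the arXiv version of \cite{b2}; it is present in the proofs there. Here is the result to be proved.

\begin{thm}[Br\'emont \cite{b2}]\label{main}
Under 1), 2) and 3), recurrence of $(S_n)$ is equivalent to:
$$\sum_{n\geq1}n^{-d-1}\int_{S_+^{d-1}}\frac{(\varphi_u^{-1}(n))^2}{\varphi_{u,+}^{-1}(n)}~du=+\infty.$$
\end{thm}

\noindent
For $d=1$ the integral is the value at $u=1$. The ratio $0/0$ is read as $0$. This affects only finitely many terms, because $\varphi_u(1)$ is bounded in $u$.

\subsection{Electrical interpretation; plan of the proof}

Picture $\Z$ as an electrical line, in which the edge $(j,j+1)$ has resistance $\rho_j$ and the site $j$ is grounded through a complex admittance $V_j$, defined in Section \ref{secred}. Up to a constant, $1-\chi$ is the current entering the line when the site $0$ is held at potential $1$. The potential $f$ obeys Kirchhoff's law, which is equation \eqref{eq} below.

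Summing this equation against $\bar f$ shows that $\re(1-\chi)$ is an energy (Lemma \ref{energy}). Summing it against a tent function bounds both $\re(1-\chi)$ and $|1-\chi|$ from above (Proposition \ref{upper}). Summing it against $1/f$ bounds both from below (Proposition \ref{lower}). The functions $\varphi_u$ and $\varphi_{u,+}$ differ by the intervals $[k,l]$ that contain the source of the current.

\section{Preliminaries}

\subsection{The strong Chung--Fuchs criterion}

The next statement is the classical strengthening by Kesten and Spitzer \cite{ks,s} of the criterion of Chung and Fuchs \cite{cf}; see \cite{b5} for a simplified treatment on $\Z$. It is quoted in \cite{b2}, and the reader may take it for granted. Its usual proof relies on the potential theory of recurrent walks. We give a direct argument, for which we know no reference.

\begin{thm}\label{spitzer}
Let $(Z_n)$ be a random walk started at $0$, with i.i.d.\ steps distributed as $D\in\Z^d$. Suppose that $\lambda(x)=1-\E(e^{ix.D})$ has no zero in $0<\|x\|\leq2\eta$, and let $U=\{\|x\|<\eta\}$. Then $(Z_n)$ is transient if and only if $K:=\int_U\re(1/\lambda)<+\infty$.
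\end{thm}

\begin{pf}{theorem}
We have $\re\lambda\geq0$ and, by Fourier inversion, for $\varepsilon>0$:
$$\sum_{n\geq0}\frac{\PP(Z_n=0)}{(1+\varepsilon)^{n+1}}=\frac1{(2\pi)^d}\int_{(\R/2\pi\Z)^d}\re\frac1{\varepsilon+\lambda}.$$
By Fatou's lemma, transience implies $K<+\infty$.

Assume conversely that $K<+\infty$. If $\lambda(x)=0$, then $e^{ix.D}=1$ a.s., so $x$ is a period of $\lambda$. The zeros of $\lambda$ on the torus are thus isolated and finite in number, and $|\lambda|$ is bounded below outside the corresponding translates of $U$. Hence it suffices to bound the integral over $U$, uniformly in $\varepsilon$. Since $|\varepsilon+\lambda|^2\geq\varepsilon^2+|\lambda|^2$:
\begin{equation}\label{cf}
\re\frac1{\varepsilon+\lambda}\leq\re\frac1\lambda+\frac{\varepsilon}{\varepsilon^2+|\lambda|^2}
\leq\re\frac1\lambda+4\left(\frac1{\varepsilon+|\lambda|}-\frac1{2\varepsilon+|\lambda|}\right).
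\end{equation}
Now $|2\lambda(x)-\lambda(2x)|=|\E((1-e^{ix.D})^2)|\leq\E(|1-e^{ix.D}|^2)=2\re\lambda(x)$. Therefore:
$$\frac2{2\varepsilon+|\lambda(2x)|}\geq\frac1{\varepsilon+|\lambda(x)|+\re\lambda(x)}\geq\frac1{\varepsilon+|\lambda(x)|}-\re\frac1{\lambda(x)}.$$
Integrating over $U$ and taking $2x$ as a new variable on the left, we get:
$$\int_U\frac1{\varepsilon+|\lambda|}\leq K+2^{1-d}\int_{2U}\frac1{2\varepsilon+|\lambda|}
\leq K+\int_U\frac1{2\varepsilon+|\lambda|}+\int_{2U\setminus U}\frac1{|\lambda|}.$$
So the integral of \eqref{cf} over $U$ is at most $5K+4\int_{2U\setminus U}1/|\lambda|$, which is finite and independent of $\varepsilon$.
\end{pf}

\subsection{Recurrence of the vertical component}

The sequence $(S_n^2)$ is a birth and death chain. Since $p_j\rho_j=q_j\rho_{j-1}$, a function with increment $\rho_j$ on each edge $(j,j+1)$ is harmonic for it. Starting from $\pm1$, the chain therefore reaches $\pm(n+1)$ before $0$ with probability $1/v_\pm(n)$. It is thus recurrent exactly when $v_+$ and $v_-$ are both unbounded.

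If one of them is bounded, then $(S_n)$ is transient. Moreover $\psi(n)=+\infty$ for large $n$. The integrand in Theorem \ref{main}, which is at most $\varphi_u^{-1}(n)\leq\psi^{-1}(n)$, is then bounded and the series converges. The theorem holds in this case, and from now on we assume:
\begin{equation}\label{rec}
\sum_{j\geq0}\rho_j=\sum_{j<0}\rho_j=+\infty.
\end{equation}

\section{Reduction to a difference equation}\label{secred}

\subsection{The walk seen on a hyperplane}

Let $\sigma=\min\{n\geq1~|~S_n^2=0\}$, which is a.s.\ finite. Set $D=S^1_\sigma$ and $\chi(x)=\E(e^{ix.D})$. Note that a horizontal step at level $0$ counts as a return. By the strong Markov property and horizontal invariance, the successive positions of $(S_n)$ in $\Z^d\times\{0\}$ form a random walk $(Z_n)$ with i.i.d.\ steps distributed as $D$. The two walks visit $0$ the same number of times, so one is recurrent if and only if the other is.

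\medskip
Fix $u\in S_+^{d-1}$ and $0<t\leq\delta^2$. We write $A\preceq B$ if $A\leq CB$ with $C$ depending only on $\delta$, and $A\asymp B$ if $A\preceq B\preceq A$. With $\hat\mu_j(x)=\sum_ke^{ix.k}\mu_j(k)$, define $V_j$ and $\gamma_j$ by:
$$V_j=\frac{r_j}{p_j\rho_j}\,(1-\hat\mu_j(tu))=-it\beta_j+\gamma_j.$$
By Taylor's formula and 2), the number $1-\hat\mu_j(tu)+it\,m_j.u$ differs from $(t^2/2)\sum_k(k.u)^2\mu_j(k)$ by at most $t^3/(6\delta)\leq\delta t^2/6$. The last sum and $r_j/p_j$ both lie in $[\delta,1/\delta]$. Hence:
\begin{equation}\label{gamma}
\re V_j=\re\gamma_j\asymp|\gamma_j|\asymp t^2/\rho_j.
\end{equation}

\begin{defi}
Let $\tau=\min\{n\geq0~|~S_n^2=0\}$, and let $\E_{(0,j)}$ refer to the chain started at $(0,j)$. Put:
$$f_j=\E_{(0,j)}\big(e^{itu.S^1_\tau}\big),\qquad g_j=\frac{f_{j+1}-f_j}{\rho_j},\qquad\Lambda=\frac{1-\chi(tu)}{p_0},\qquad\En=\re\Lambda.$$
\end{defi}

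We have $f_0=1$ and $|f_j|\leq1$. Conditioning on the first step shows that $p_jf_{j+1}+q_jf_{j-1}+r_j\hat\mu_j(tu)f_j$ equals $f_j$ if $j\neq0$, and $\chi(tu)$ if $j=0$. Subtract $f_j=(p_j+q_j+r_j)f_j$ and divide by $p_j\rho_j=q_j\rho_{j-1}$. This gives:
\begin{equation}\label{eq}
V_jf_j=g_j-g_{j-1}+\Lambda1_{j=0},\qquad j\in\Z.
\end{equation}

\subsection{The energy identity}

\begin{lemma}\label{energy}
We have $\displaystyle\En=\sum_{j\in\Z}\rho_j|g_j|^2+\sum_{j\in\Z}|f_j|^2\re V_j$. In particular $\En\geq\re V_0>0$.
\end{lemma}

\begin{pf}{lemma}
Let $G_j=(|f_{j+1}|^2-|f_j|^2)/\rho_j$. Insert $f_{j+1}=f_j+\rho_jg_j$ in $G_j$ and $f_{j-1}=f_j-\rho_{j-1}g_{j-1}$ in $G_{j-1}$, and then use \eqref{eq}:
\begin{align*}
G_j-G_{j-1}&=\rho_j|g_j|^2+\rho_{j-1}|g_{j-1}|^2+2\re\big(\bar f_j(g_j-g_{j-1})\big)\\
&=\rho_j|g_j|^2+\rho_{j-1}|g_{j-1}|^2+2|f_j|^2\re V_j-2\En1_{j=0}.
\end{align*}
This is non-negative for $j\neq0$, so $G_j$ has limits, possibly infinite, as $j\to\pm\infty$. The sums of $\rho_jG_j$ over intervals telescope and are bounded by $1$ in modulus. By \eqref{rec}, both limits must be $0$. Summing the above equality over $\Z$ gives the result.
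\end{pf}

\section{Proof of the theorem}

We treat the modulus and the real part together. In this section:
$$(X,\Phi)\quad\mbox{denotes either}\quad(|\Lambda|,\varphi_u)\quad\mbox{or}\quad(\En,\varphi_{u,+}).$$
In both cases $\sum_j\rho_j|g_j|^2\leq\En\leq X$, by Lemma \ref{energy}.

Given $n\geq1$, let $M=v_-^{-1}(n)$ and $N=v_+^{-1}(n)$. Consider the integer intervals $J_-=[-M-1,-1]$, $J_+=[0,N]$ and $J=J_-\cup J_+$, and write $\rho(I)=\sum_{j\in I}\rho_j$. As $\delta\leq a_j\leq1/\delta$, we have $v_\pm(k+1)\preceq v_\pm(k)$. Since $v_\pm(0)=1\leq n$, this gives $v_+(N)\asymp v_-(M)\asymp n$. Thus:
\begin{equation}\label{window}
\rho(J_-)\asymp\rho(J_+)\asymp n\qquad\mbox{and}\qquad t^2\psi^2(n)\asymp n\sum_{j\in J}|\gamma_j|,
\end{equation}
the second relation coming from \eqref{gamma} and the definition of $\psi$.

\subsection{Upper bound for the modulus and the real part}

\begin{prop}\label{upper}
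For all $n\geq1$, we have $nX\preceq(1+t\Phi(n))^2$.
\end{prop}

\begin{pf}{proposition}
As in \cite{b2}, we read the sums of the $T_k^l(u)$ as variances. Choose reals $F_j$ with $F_j-F_{j-1}=\beta_j$. For a finite interval $I$, let $z_I=\rho(I)^{-1}\sum_{j\in I}\rho_jF_j$. Then:
$$\sum_{j,l\in I,~j<l}T_{j+1}^l(u)=\sum_{j,l\in I,~j<l}\rho_j\rho_l(F_l-F_j)^2=\rho(I)\sum_{j\in I}\rho_j(F_j-z_I)^2.$$
The sum in $\varphi_u^2(n)$ corresponds to $I=J$. The sum in $\varphi_{u,+}^2(n)$ consists of those for $I=J_-$ and $I=J_+$. Accordingly, take $z_+=z_-=z_J$ if $\Phi=\varphi_u$, and $z_\pm=z_{J_\pm}$ if $\Phi=\varphi_{u,+}$. Set $b_j=F_j-z_\pm$ for $j\in J_\pm$. In both cases:
\begin{equation}\label{var}
\sum_{j\in J}\rho_jb_j^2\preceq\frac{\Phi^2(n)}n\qquad\mbox{and}\qquad X\leq|\Lambda+it(z_+-z_-)|.
\end{equation}
Also $\beta_j=b_j-b_{j-1}+(z_+-z_-)1_{j=0}$, for $-M\leq j\leq N$.

Let $h$ be the tent function which vanishes outside $[-M,N]$ and satisfies $h_{j+1}-h_j=\mp\rho_j/\rho(J_\pm)$ for $j\in J_\pm$. Then $0\leq h_j\leq h_0=1$. Multiply \eqref{eq} by $h_j$, substitute $V_j=-it\beta_j+\gamma_j$ and sum by parts:
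$$\Lambda+it(z_+-z_-)=\sum_{j\in J}g_j(h_{j+1}-h_j)+\sum_{j\in J}\gamma_jf_jh_j+it\sum_{j\in J}b_j(f_{j+1}h_{j+1}-f_jh_j).$$
We have $|h_{j+1}-h_j|\preceq\rho_j/n$. As $|f|\leq1$, also $|f_{j+1}h_{j+1}-f_jh_j|\preceq\rho_j(|g_j|+1/n)$. The Cauchy--Schwarz inequality, with \eqref{window} and \eqref{var}, now yields:
$$X\preceq\sqrt{\frac Xn}+\frac{t^2\psi^2(n)}n+\frac{t\Phi(n)}{\sqrt n}\left(\sqrt X+\frac1{\sqrt n}\right).$$
With $y=1+t\Phi(n)$, this implies $nX\preceq y\sqrt{nX}+y^2$, and hence $nX\preceq y^2$.
\end{pf}

\subsection{Lower bound for the modulus and the real part}

\begin{prop}\label{lower}
There is $c=c(\delta)\in(0,1]$ such that, for all $n\geq1$ with $nX\leq c$, we have $t^2\Phi^2(n)\preceq nX$.
\end{prop}

\begin{pf}{proposition}
For $j\in J$, the Cauchy--Schwarz inequality gives $|f_j-1|\leq\sum_{s\in J}\rho_s|g_s|\preceq\sqrt{nX}$. If $c$ is small enough, then $|f_j|\geq1/2$ on $J$. By Lemma \ref{energy}, \eqref{gamma} and \eqref{window}:
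\begin{equation}\label{mass}
\sum_{j\in J}|\gamma_j|\preceq\En\qquad\mbox{and so}\qquad t^2\psi^2(n)\preceq nX.
\end{equation}
Let $-M\leq k\leq l\leq N$. Divide \eqref{eq} by $f_j$ and sum by parts over $[k,l]$, using $1/f_j-1/f_{j+1}=\rho_jg_j/(f_jf_{j+1})$:
$$\sum_{j=k}^lV_j=\frac{g_l}{f_l}-\frac{g_{k-1}}{f_k}+\sum_{j=k}^{l-1}\frac{\rho_jg_j^2}{f_jf_{j+1}}+\Lambda1_{kl\leq0}.$$
The sum on the right has modulus at most $4\En$. With \eqref{mass}, we obtain:
$$t\,|\beta_k+\cdots+\beta_l|\preceq|g_{k-1}|+|g_l|+\En+|\Lambda|1_{kl\leq0}.$$
For each pair $(k,l)$ occurring in $\Phi^2(n)$, the last two terms add up to at most $2X$, because $\varphi_{u,+}$ only involves pairs with $kl>0$. Square, multiply by $\rho_{k-1}\rho_l$ and sum over these pairs. As $k-1$ and $l$ belong to $J$:
$$t^2\big(\Phi^2(n)-\psi^2(n)\big)\preceq\rho(J)\sum_{j\in J}\rho_j|g_j|^2+\rho(J)^2X^2\preceq nX+(nX)^2\preceq nX.$$
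Adding the second inequality of \eqref{mass} ends the proof.
\end{pf}

\subsection{Conclusion}

Fix an integer $s_0\geq2/\delta^2$ such that $s_0\geq\varphi_u(1)$ for all $u$. Let $s\geq s_0$ be an integer and $1/(s+1)\leq t\leq1/s$. The integer $n=\Phi^{-1}(s)$ is at least $1$, and it is finite since $\Phi^2(m)\geq\psi^2(m)\geq m$ for all $m$. From $\Phi(n)\leq s<\Phi(n+1)$ we get:
$$t\Phi(n)\leq1\qquad\mbox{and}\qquad t\Phi(n+1)\geq1/2.$$
Proposition \ref{upper} gives $nX\preceq1$. Proposition \ref{lower}, applied to $n+1$, shows that either $(n+1)X>c$ or $1\preceq(n+1)X$. Therefore $nX\asymp1$. Written out for the two choices of $(X,\Phi)$, this says:
$$|1-\chi(tu)|\asymp\frac1{\varphi_u^{-1}(s)}\qquad\mbox{and}\qquad\re(1-\chi(tu))\asymp\frac1{\varphi_{u,+}^{-1}(s)}.$$
Hence, uniformly in $u\in S_+^{d-1}$, $s\geq s_0$ and $t\in[1/(s+1),1/s]$:
$$\re\frac1{1-\chi(tu)}=\frac{\re(1-\chi(tu))}{|1-\chi(tu)|^2}\asymp\frac{(\varphi_u^{-1}(s))^2}{\varphi_{u,+}^{-1}(s)}.$$

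As $\chi(-x)=\overline{\chi(x)}$, Lemma \ref{energy} shows that $1-\chi$ has no zero in $0<\|x\|\leq\delta^2$. So Theorem \ref{spitzer} applies to $(Z_n)$ with $\eta=1/s_0$, and the integrand defining $K$ is even. We pass to polar coordinates. Since $\int_{1/(s+1)}^{1/s}t^{d-1}dt$ lies between $(2s)^{-d-1}$ and $s^{-d-1}$, the integral $K$ is finite if and only if:
$$\sum_{s\geq s_0}s^{-d-1}\int_{S_+^{d-1}}\frac{(\varphi_u^{-1}(s))^2}{\varphi_{u,+}^{-1}(s)}~du<+\infty.$$
This condition thus characterizes the transience of $(Z_n)$, and hence that of $(S_n)$. Theorem \ref{main} is proved.\hfill$\square$

\subsection{Remarks}

Hypotheses 2) and 3) were only used to obtain \eqref{gamma}. In particular, the exponent $\max(d,3)$ may be replaced by $3$. In \cite{b2}, the moment of order $d$ serves to transfer transience from the embedded walk to $(S_n)$. That step disappears once every visit to the hyperplane is recorded.

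\medskip
No regularity of $\varphi_u^{-1}$ or $\varphi_{u,+}^{-1}$, such as dominated variation, is needed. The reason is that Proposition \ref{upper} has no smallness assumption on $t\Phi(n)$, so that it applies directly at $n=\Phi^{-1}(s)$.

\end{document}
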